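\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newcommand{\sep}{\;\vert\;}
\newcommand{\cprove}{\vdash_C}
\newcommand{\iprove}{\vdash_I}
\newcommand{\oprove}{\vdash_O}
\newcommand{\sT}{\mathsf{T}\,}
\newcommand{\sF}{\mathsf{F}\,}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\begin{center}
{\large\bf Maximal Languages for Uniform Provability in Classical Logic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\small
Nadathur showed that a goal follows classically from a set of assumptions exactly when it has a uniform proof from these assumptions and its own negation, provided that no universal quantifier occurs in a goal position. We replace this proviso by four weaker syntactic conditions and show that they mark the exact boundary of the result. The conditions are sufficient for every first-order sequent. They are also necessary for every language that is defined by the shapes of its formulas and is closed under the rules for forming Horn clauses. Among such languages there are consequently just five maximal ones for which the equivalence holds, and we describe them explicitly. One of the five properly contains Nadathur's language. It is the greatest extension of that language for which the equivalence holds, even if the closure requirement is dropped and arbitrary intuitionistic proofs are allowed.\par}

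\section{Introduction}\label{sec:intro}

A uniform proof \cite{MNPS91} is an intuitionistic sequent proof in which a compound goal is always taken apart before any assumption is consulted. Such proofs can be sought in the manner of logic programming, but there are too few of them to account for classical logic. Building on \cite{NL95}, Nadathur \cite{Nad98} found a simple remedy. Writing $\cprove$ and $\oprove$ for classical and uniform provability, he proved that
\begin{equation}\label{eq:main}
\Gamma \cprove G \quad\mbox{if and only if}\quad \neg G,\Gamma \oprove G
\end{equation}
whenever $\forall$ has no positive occurrence in $G$ and no negative occurrence in $\Gamma$. The added assumption gives the search one new move, the restart of \cite{Gab85}: an atomic goal may be abandoned in favor of $G$. The excluded quantifiers can be removed beforehand by Herbrandization, but this alters the formulas and hence the search that they specify. We ask here when (\ref{eq:main}) holds for the formulas as they stand.

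Some restriction is needed. A restart that leaves a goal $\forall x\,B$ can come back to it only with a different constant for $x$. For this reason (\ref{eq:main}) fails for
\[\forall x\,\neg\neg p(x) \longrightarrow \forall x\,p(x)
\qquad\mbox{and}\qquad
\forall x\,\exists y\,r(x,y) \longrightarrow \forall x\,\exists y\,r(x,y).\]
On the other hand, consider
\begin{equation}\label{eq:ex}
\forall x\,\exists y\,r(x,y),\ \forall x\,\forall y\,(r(x,y)\supset p(x))
\longrightarrow \exists z\,(r(a,z)\land\forall x\,p(x)).
\end{equation}
This sequent has a universal goal, and it has no uniform proof because no term can serve for $z$ at the outset. It does have one when restarts are allowed, and its shape alone will be seen to guarantee this.

Our main observations are as follows. What matters about a universal goal is whether an atom, a disjunction or an existential formula can be reached inside it without entering the antecedent of an implication. Each of these is in conflict with certain features of the assumptions. We list the conflicts as four conditions and prove that (\ref{eq:main}) holds whenever they are avoided (Theorem~\ref{thm:suff}). We then prove that, in a language closed under the formation of Horn clauses, every conflict produces a counterexample (Theorem~\ref{thm:exact}). It follows that there are exactly five maximal languages of this kind that satisfy (\ref{eq:main}) (Theorem~\ref{thm:five}). One of them is the greatest extension of the language of \cite{Nad98} (Theorem~\ref{thm:greatest}).

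The closest earlier work is the sequel \cite{Nad00} to \cite{Nad98}, which characterizes (\ref{eq:main}) in terms of the inference rules that a proof may use. Orevkov's classes for the coincidence of classical and intuitionistic provability \cite{Ore68,Neg16} have the same granularity. An analysis at that level cannot separate (\ref{eq:ex}) from the second counterexample above, all of whose rules it uses. We show in Section~\ref{sec:max} that the restrictions on rules that admit Horn clauses and ensure (\ref{eq:main}) lie strictly within three of our five languages. Goal-directed classical search with several conclusions is studied in \cite{Har97,RPW00}.

With intuitionistic in place of uniform provability, (\ref{eq:main}) is a first-order form of Glivenko's theorem, whose dependence on $\forall$ was identified by Kuroda \cite{Kur51}. Its intuitionistic version for the first of our languages is essentially known: the grammar of that language is that of the spreading, isolating and wiping formulas of \cite{Lei85} and \cite[Section 2.3]{TvD88}; see also \cite{Ish00}. To our knowledge, the optimality of this language, the other four languages and the completeness of the list are new. Our arguments adapt familiar devices: Hintikka sets in the notation of \cite{Smu68}, least models of Horn theories \cite{vEK76}, and Kripke models with growing domains.

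\section{Logical preliminaries}\label{sec:basics}

Formulas are built from atoms with $\top$, $\bot$, $\land$, $\lor$, $\supset$, $\exists$ and $\forall$. The signature is countable, has infinitely many constants and infinitely many predicate symbols of each arity, and has no equality. We write $\neg B$ for $B\supset\bot$, $\neg^kB$ for $B$ preceded by $k$ negations, and $B[t]$ for the result of substituting $t$ for the quantified variable under discussion. The letter $A$ denotes an atom. The \emph{logical constants} $\top$ and $\bot$ are not atoms, and a formula is \emph{basic} if it is an atom or $\bot$. Sequents consist of closed formulas, and their antecedents are finite sets. Intuitionistic provability is written $\iprove$.

Uniform provability, which we abbreviate from now on to $\vdash$, is generated by two groups of rules. In these, $t$ is a closed term and $c$ is a constant that is absent from the conclusion. The \emph{goal rules} are
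\[\begin{array}{ll}
\Gamma\vdash\top;&\\
\Gamma\vdash B\land D &\mbox{if }\Gamma\vdash B\mbox{ and }\Gamma\vdash D;\\
\Gamma\vdash B\lor D &\mbox{if }\Gamma\vdash B\mbox{ or }\Gamma\vdash D;\\
\Gamma\vdash B\supset D &\mbox{if }\Gamma,B\vdash D;\\
\Gamma\vdash \exists x\,B &\mbox{if }\Gamma\vdash B[t];\\
\Gamma\vdash \forall x\,B &\mbox{if }\Gamma\vdash B[c].
\end{array}\]
For a basic formula $C$, we have $\Gamma\vdash C$ if $C\in\Gamma$, if $\Gamma\vdash\bot$, or if one of the following \emph{left rules} applies:
\[\begin{array}{ll}
B\land D\in\Gamma &\mbox{and }\Gamma,B,D\vdash C;\\
B\lor D\in\Gamma &\mbox{and }\Gamma,B\vdash C\mbox{ and }\Gamma,D\vdash C;\\
B\supset D\in\Gamma &\mbox{and }\Gamma\vdash B\mbox{ and }\Gamma,D\vdash C;\\
\exists x\,B\in\Gamma &\mbox{and }\Gamma,B[c]\vdash C;\\
\forall x\,B\in\Gamma &\mbox{and }\Gamma,B[t]\vdash C.
\end{array}\]
This is the relation $\oprove$ of \cite{Nad98,Nad00}, with contraction absorbed into the left rules.

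\begin{lemma}\label{lem:basic}
(a) If $\Gamma\vdash H$, then $\Gamma,\Sigma\vdash H$. (b) Provability is preserved when a constant is replaced throughout by a closed term, or a propositional symbol by $\top$ or $\bot$. (c) If $\Gamma\vdash\bot$, then $\Gamma\vdash H$ for every $H$.
\end{lemma}

\begin{proof}
Parts (a) and (b) follow by induction on derivations, renaming the constants $c$ where needed. A subderivation whose goal has become $\top$ is replaced by an axiom. Part (c) follows from (a) by induction on $H$.
\end{proof}

A compound goal can be derived only by its goal rule, so these rules may be read as equivalences. By (b), any new constant will serve in the rule for $\forall$.

The logical constants can make part of a formula irrelevant, and we need to discount such parts. Let $\simeq$ be the least congruence that contains the following equations and their mirror images for $\land$ and $\lor$:
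\[\begin{array}{llll}
\top\land B\simeq B,\quad & \bot\lor B\simeq B,\quad & \top\supset B\simeq B,\quad & \bot\land B\simeq\bot,\\
\top\lor B\simeq\top, & \bot\supset B\simeq\top, & B\supset\top\simeq\top, & Qx\,B\simeq B.
\end{array}\]
In the last equation $Q$ is a quantifier and $x$ is not free in $B$. Related formulas are clearly equivalent intuitionistically. Uniform provability requires a separate check.

\begin{lemma}\label{lem:cong}
Let $B$ and $B'$ be closed formulas with $B\simeq B'$. For all $\Gamma$ and $H$,
(i)~$\Gamma\vdash B$ if and only if $\Gamma\vdash B'$, and
(ii)~$\Gamma,B\vdash H$ if and only if $\Gamma,B'\vdash H$.
\end{lemma}

\begin{proof}
There are two ways to show that $\Gamma,B\vdash H$ always implies $\Gamma,B'\vdash H$. By induction on $H$, it is enough to treat basic $H$. Alternatively, by induction on derivations, it is enough to simulate the rule that uses $B$ when $B'$ has taken its place in the conclusion and the premises. The second method shows at once that $\top$ can be deleted from an antecedent.

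Relate two formulas if (i) and (ii) hold for all their closed substitution instances. This relation is a congruence. Indeed, if the immediate subformulas of two compounds are related, then (i) follows from the goal rule. For (ii) we use the second method: the premises of the left rule for one compound convert into those for the other.

It remains to check the equations. Property (i) follows from the goal rules, Lemma~\ref{lem:basic} and the deletion of $\top$. For (ii), let $L$ and $R$ be the left and right sides of an equation. If $R$ is $\top$, then $\Gamma,R\vdash C$ gives $\Gamma,L\vdash C$ by deletion and weakening; otherwise it does so by the left rule for $L$. For the converse we use the second method. With $R$ in place of $L$, some premise of the left rule for $L$ is the required conclusion, apart perhaps from an extra assumption $\top$. There are two exceptions. For $\bot\land B$ the assumption $R=\bot$ gives the conclusion directly, and for $\bot\supset B$ the first premise proves $\bot$.
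\end{proof}

The \emph{reduced form} $B^\circ$ of $B$ results from applying the equations from left to right, innermost first, using the last one only when its body is a logical constant. Thus $B\simeq B^\circ$. A reduced formula either is a logical constant or has the following form: $\top$ does not occur in it, $\bot$ occurs only as the consequent of an implication, and every other subformula contains an atom.

\section{Conditions on the shapes of formulas}\label{sec:cond}

A sequent $\Gamma\longrightarrow G$ will be examined through the set $\Gamma\cup\{\neg G\}$, so we need only describe formulas that act as assumptions. The \emph{depth} of a subformula occurrence is the number of implications in whose antecedents it lies. In a derivation, occurrences of even depth give rise to assumptions and those of odd depth to goals.

\begin{definition}\label{def:features}
We single out the following occurrences in a formula.
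\begin{enumerate}
\item A \emph{head} is an atom of even depth. It is \emph{buried} if its depth is positive.
\item A \emph{fork} is a disjunction or implication of even depth, or a conjunction of odd depth, that has a head in each of its two operands.
\item A \emph{witness} is an existential formula of even depth, or a universal formula of odd depth, that contains a head.
\item An occurrence is \emph{exposed} if it lies in the body of a universal formula of odd depth and has the same depth as that formula.
\end{enumerate}
\end{definition}

Informally, a fork causes a division into cases, a buried head becomes available only after the current goal has been abandoned, and a witness asserts facts about a new constant. Exposed occurrences are the goals that a restart cannot recover.

\begin{definition}\label{def:tame}
A set of formulas is \emph{tame} if the reduced forms of its members, taken together, satisfy these conditions:
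\begin{enumerate}
\item[(T1)] No exposed disjunction or existential formula contains a head.
\item[(T2)] If there is a fork, then no atom, disjunction or existential formula is exposed.
\item[(T3)] If there is a buried head, then no atom is exposed.
\item[(T4)] If there is a witness, then no existential formula is exposed.
\end{enumerate}
\end{definition}

Tameness of a finite set can be checked in linear time. The hypothesis of \cite{Nad98} is that $\Gamma\cup\{\neg G\}$ has no universal formula of odd depth. Nothing at all is then exposed, and so the set is tame. The two counterexamples in Section~\ref{sec:intro} violate (T3) and (T4), respectively. The set associated with (\ref{eq:ex}) has a witness and an exposed atom, and it is tame.

\section{An extended uniform provability property}\label{sec:suff}

We show in this section that a tame set from which $\bot$ is not uniformly provable has a classical model. It is convenient to use \emph{signed formulas} $\sT B$ and $\sF B$, with $B$ closed, which assert the truth and the falsity of $B$. Following \cite{Smu68}, we classify the compound ones and list their components:
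\[\begin{array}{lll}
\alpha: & \sT(B\land D),\ \sF(B\lor D),\ \sF(B\supset D) & \sT B,\sT D;\quad \sF B,\sF D;\quad \sT B,\sF D\\
\beta: & \sT(B\lor D),\ \sF(B\land D),\ \sT(B\supset D) & \sT B,\sT D;\quad \sF B,\sF D;\quad \sF B,\sT D\\
\gamma: & \sT\forall x\,B,\ \sF\exists x\,B & \sT B[t];\quad \sF B[t]\\
\delta: & \sT\exists x\,B,\ \sF\forall x\,B & \sT B[t];\quad \sF B[t].
\end{array}\]
In a structure whose elements are the closed terms, a formula of type $\alpha$ or $\gamma$ is true when all its components are, and one of type $\beta$ or $\delta$ is true when some component is.

For basic $C$, we say that $\Gamma$ \emph{$C$-closes} $\sT B$ if $\Gamma,B\vdash C$, and that it \emph{$C$-closes} $\sF B$ if $\Gamma\vdash B$. When $C$ is $\bot$ we simply say \emph{closes}. These relations persist when $\Gamma$ grows, and closing implies $C$-closing.

\begin{lemma}\label{lem:tableau}
$\Gamma$ $C$-closes a signed formula $X$ in each of these situations:
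\begin{enumerate}
\item[(a)] $X$ is of type $\alpha$ or $\gamma$, $\Gamma$ $C$-closes one of its components, and either $X$ has sign $\mathsf T$ or $C$ is $\bot$.
\item[(b)] $X$ is of type $\beta$ and $\Gamma$ $C$-closes both components.
\item[(c)] $X$ is of type $\delta$ and $\Gamma$ $C$-closes the component for a constant that does not occur in $\Gamma$, $X$ or $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each case is one rule combined with weakening, except that of $\sF(B\supset D)$ with its component $\sT B$. There $\Gamma,B\vdash\bot$, and Lemma~\ref{lem:basic}(c) gives $\Gamma,B\vdash D$.
\end{proof}

Until Theorem~\ref{thm:suff}, let $\Delta$ be a finite tame set of closed reduced formulas such that $\Delta\nvdash\bot$. An \emph{instance} is obtained from an occurrence in $\Delta$ by substituting closed terms for its free variables, and attaching $\mathsf T$ if its depth is even and $\mathsf F$ if it is odd. An instance remembers its occurrence, so the terms of Definition~\ref{def:features} apply to it. We call it \emph{headless} if it contains no head. Its \emph{size} is its number of logical symbols, and its components are instances of smaller size.

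A \emph{chain} is a sequence $\Delta=\Gamma_0\subseteq\Gamma_1\subseteq\cdots$ of finite sets, none of which proves $\bot$. A signed formula \emph{survives} if no $\Gamma_n$ closes it. The \emph{model} of the chain has the closed terms as elements and makes an atom true when some $\Gamma_n$ proves it.

\begin{lemma}\label{lem:survive}
For any chain, $\sT D$ survives if $D$ belongs to some $\Gamma_n$. Further, let $X$ survive and be neither of the form $\sT A$ nor of type $\delta$. If all surviving components of $X$ are true in the model, then so is $X$.
\end{lemma}

\begin{proof}
The first claim holds because no $\Gamma_m$ proves $\bot$. For the second, $\sT\bot$ and $\sF\top$ never survive, while $\sT\top$, $\sF\bot$ and any surviving $\sF A$ are true. By Lemma~\ref{lem:tableau}(a), all components of a surviving $\alpha$ or $\gamma$ formula survive. If neither component of a $\beta$ formula survives, then a single $\Gamma_n$ closes both, and hence closes the formula.
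\end{proof}

We first dispose of the case in which universal goals lead only to $\bot$.

\begin{lemma}\label{lem:noexp}
If no atom, disjunction or existential formula is exposed in $\Delta$, then $\Delta$ has a model.
\end{lemma}

\begin{proof}
Let $\sF W$ be an instance that is universal or exposed, and let $\Gamma\nvdash W$. We claim that there is a finite set $\Theta$, consisting of formulas of smaller $\mathsf T$-instances, such that $\Gamma,\Theta\nvdash\bot$ and $W$ is false in every model of $\Theta$. We use induction on $W$. It cannot be $\top$, and if it is $\bot$ we take $\Theta$ empty. From a conjunction we pass to an unprovable conjunct. From $\forall x\,W'$ we pass to $W'[c]$ with $c$ new. From $D\supset W'$ we pass to $\Gamma,D$ and $W'$, and add $D$ to the resulting set. By hypothesis there are no other cases.

Enumerate the instances as $X_0,X_1,\ldots$. If $\Gamma_n$ does not close $X_n$, we form $\Gamma_{n+1}$ by adding $A$ when $X_n$ is $\sT A$, by adding $D[c]$ with $c$ new when it is $\sT\exists x\,D$, and by adding the set $\Theta$ of the claim when it is $\sF\forall x\,W$. In all other cases $\Gamma_{n+1}=\Gamma_n$. By Lemma~\ref{lem:tableau}(c) and the claim, this defines a chain.

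Every surviving instance is true in the model of the chain, by induction on size. The construction deals with $\sT A$ directly. For a $\delta$ formula it adds formulas of smaller $\mathsf T$-instances whose truth implies that of the $\delta$ formula; these survive and hence are true. Lemma~\ref{lem:survive} covers the remaining cases. In particular, the members of $\Delta$ are true.
\end{proof}

By (T2), we may assume for the next three lemmas that $\Delta$ \emph{has no fork}. Keeping $\bot$ unprovable is now not enough, because an exposed goal that fails at one stage must continue to fail. We therefore extend $\Delta$ only in ways that cannot help such a goal.

Let $\cC$ be $\{\bot\}$ if $\Delta$ has a buried head, and the set of all closed basic formulas otherwise. The \emph{spine} of a formula consists of its subformula occurrences that lie in no antecedent. A \emph{target} is a closed formula whose spine contains no atom if $\Delta$ has a buried head, and no existential formula if $\Delta$ has a witness. Every closed negation is a target. By (T3) and (T4), so is the formula of every exposed instance.

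Let $Z$ be a finite set of constants that is empty if $\Delta$ has no witness. A set $\Gamma'\supseteq\Gamma$ is a \emph{$Z$-conservative} extension of $\Gamma$ if $\Gamma',\Sigma\vdash C$ implies $\Gamma,\Sigma\vdash C$ for all $\Sigma$ and $C\in\cC$ in which no member of $Z$ occurs.

\begin{lemma}\label{lem:lift}
If $\Gamma'$ is a $Z$-conservative extension of $\Gamma$, then $\Gamma',\Sigma\vdash P$ implies $\Gamma,\Sigma\vdash P$ for all $\Sigma$ and all targets $P$ in which no member of $Z$ occurs.
\end{lemma}

\begin{proof}
We use induction on $P$, reading the goal rules as equivalences. A basic target belongs to $\cC$. The cases of $\top$, $\land$ and $\lor$ are immediate. The antecedent of an implication is moved into $\Sigma$. For $\forall$ we choose a new constant outside $Z$. If $P$ is existential, then $\Delta$ has no witness and $Z$ is empty, so the induction hypothesis applies whichever term has been used.
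\end{proof}

The next lemma treats universal goals that contain heads. It is here that (T1) is used.

\begin{lemma}\label{lem:descent}
Let $\sF K$ be an instance that is exposed or is a universal witness, and let $\Gamma\nvdash K$. Let $U$ be an infinite set of constants absent from $\Gamma$ and $K$. Then there are a finite $Z\subseteq U$, a finite set $\Theta$ of formulas of smaller $\mathsf T$-instances, and a headless exposed instance $\sF P$, such that every constant in $\Theta$ or $P$ occurs in $K$ or belongs to $Z$, and
\begin{enumerate}
\item[(i)] $\Gamma,\Theta\nvdash P$;
\item[(ii)] $K$ is false in every model of $\Theta$ in which $P$ is false;
\item[(iii)] if no member of $Z$ occurs in $\Sigma$, then $\Gamma,\Sigma,\Theta\vdash\bot$ implies $\Gamma,\Sigma\vdash K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $K$. If $K$ is headless, take $P=K$ with $Z$ and $\Theta$ empty; then (iii) is Lemma~\ref{lem:basic}(c). Otherwise $K$ is neither an atom nor a logical constant, and by (T1) it is neither a disjunction nor existential. Three cases remain.

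Let $K$ be $K_1\land K_2$. As there is no fork, one conjunct, say $K_2$, is headless. If $\Gamma\nvdash K_2$, take $P=K_2$ with $Z$ and $\Theta$ empty. If $\Gamma\vdash K_2$, then $\Gamma\nvdash K_1$, and the data for $K_1$ serve for $K$. In (iii), the proof of $K_2$ supplies the second conjunct.

Let $K$ be $D\supset K_1$. Then $\Gamma,D\nvdash K_1$. Take the data for $\Gamma,D$ and $K_1$, and add $D$ to $\Theta$. The premise of (iii) gives $\Gamma,\Sigma,D\vdash K_1$, as required.

Let $K$ be $\forall x\,K_1$, and pick $c\in U$. Then $\Gamma\nvdash K_1[c]$. Take the data for $K_1[c]$ and $U\setminus\{c\}$, and add $c$ to $Z$. The premise of (iii) gives $\Gamma,\Sigma\vdash K_1[c]$, and $c$ does not occur in $\Gamma$, $\Sigma$ or $K$.
\end{proof}

\begin{lemma}\label{lem:nofork}
If $\Delta$ has no fork, then $\Delta$ has a model.
\end{lemma}

\begin{proof}
Say that $\Gamma$ \emph{secures} $X$ if, for every $\Sigma$ and $C\in\cC$, we have $\Gamma,\Sigma\vdash C$ whenever $\Gamma,\Sigma$ $C$-closes $X$. This relation persists when $\Gamma$ grows, and $\Gamma$ secures $\sT D$ for each $D\in\Gamma$. Taking $C=\bot$, we see that a signed formula secured by a member of a chain survives.

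Divide the constants into two infinite sets $U$ and $V$, and list the instances as $X_0,X_1,\ldots$ with each appearing infinitely often. At stage $n$ we may \emph{draw} constants from $U$. These must not occur in $\Gamma_n,X_0,\ldots,X_n$ and must not have been drawn before. We put $\Gamma_{n+1}=\Gamma_n$ unless $\Gamma_n$ secures $X_n$ and one of the following cases applies.
\begin{enumerate}
\item $X_n$ is $\sT A$. We add $A$.
\item $X_n$ is a witness $\sT\exists x\,D$. We draw $c$ and add $D[c]$.
\item $X_n$ is a witness $\sF K$. Since it is secured and, inductively, $\Gamma_n\nvdash\bot$, we have $\Gamma_n\nvdash K$. We apply Lemma~\ref{lem:descent}, drawing the constants in $Z$, and add $\Theta$.
\end{enumerate}
Each step is conservative with respect to the set of constants drawn. In the first case this is just the meaning of being secured. In the second it follows with Lemma~\ref{lem:tableau}(c). In the third, $K$ contains a buried head, so $\cC=\{\bot\}$ and it follows with Lemma~\ref{lem:descent}(iii). Thus we have a chain. Repeated use of Lemma~\ref{lem:lift} also gives:
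\begin{quote}
$(*)$ If $P$ is a target, $\Gamma_n\nvdash P$, and no constant of $P$ is drawn at stage $n$ or later, then $\sF P$ survives.
\end{quote}

We show first that \emph{every surviving headless instance $X$ is true} in the model of the chain. We use induction on size. As $X$ is not of the form $\sT A$, Lemma~\ref{lem:survive} leaves only the cases in which $X$ is $\sF\forall x\,P$ or $\sT\exists x\,N$. Choose $n$ so large that no constant of $X$ is drawn from stage $n$ on, and choose $c\in V$ absent from $\Gamma_n$ and $X$. By Lemma~\ref{lem:tableau}(c), $\Gamma_n$ does not close the component of $X$ for $c$. That is, $\Gamma_n$ does not prove the target $P[c]$ or, respectively, the target $\neg N[c]$. By $(*)$ this component survives. It is therefore true, and so is $X$.

We show next that \emph{every instance $X$ secured by some $\Gamma_n$ is true}, again by induction on size. A headless one survives and has just been treated, so let $X$ contain a head.

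If $X$ is $\sT A$, then $A$ is added at some stage.

If $X$ is of type $\alpha$ or $\gamma$, then $\Gamma_n$ secures its components by Lemma~\ref{lem:tableau}(a), and these are true by induction. That lemma is applicable because, when $X$ has sign $\mathsf F$, its heads are buried and $\cC=\{\bot\}$.

If $X$ is of type $\beta$, then it has a headless component $Y$, since it is not a fork. If $Y$ survives, it is true. Otherwise some $\Gamma_m$ with $m\geq n$ closes $Y$, and hence $C$-closes it for every $C$. By Lemma~\ref{lem:tableau}(b), $\Gamma_m$ then secures the other component, which is true by induction. In either case $X$ is true.

If $X$ is of type $\delta$, it is a witness and is treated at some stage $m\geq n$. The formulas added there are secured by $\Gamma_{m+1}$ and are true by induction. This settles the case of $\sT\exists x\,D$. In the case of $\sF K$, the target $P$ given by Lemma~\ref{lem:descent} is not provable from $\Gamma_{m+1}$. Its constants occur in $X_m$ or are drawn at stage $m$, so none is drawn later. By $(*)$, the headless instance $\sF P$ survives and is therefore true. Now $K$ is false by Lemma~\ref{lem:descent}(ii).

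Since $\Gamma_0$ secures $\sT D$ for every $D\in\Delta$, the model satisfies $\Delta$.
\end{proof}

We can now state the extension of the main theorem of \cite{Nad98}.

\begin{theorem}\label{thm:suff}
If $\Gamma\cup\{\neg G\}$ is tame, then $\Gamma\cprove G$ if and only if $\neg G,\Gamma\oprove G$.
\end{theorem}

\begin{proof}
A uniform proof is a classical one, and classically the assumption $\neg G$ can be discharged. Conversely, suppose that $\neg G,\Gamma\nvdash G$, and let $\Delta$ consist of the reduced forms of $\neg G$ and the members of $\Gamma$. By Lemmas~\ref{lem:basic}(c) and~\ref{lem:cong}, $\Delta\nvdash\bot$. By (T2), either Lemma~\ref{lem:noexp} or Lemma~\ref{lem:nofork} applies. The resulting model satisfies $\Gamma$ and falsifies $G$.
\end{proof}

\section{The necessity of the conditions}\label{sec:nec}

A grammar for clauses and goals does not distinguish one atom from another. Accordingly, we say that two formulas have the same \emph{shape} if they become identical when all atoms are replaced by a single placeholder and the variables of the quantifiers are erased. The logical constants are part of the shape.

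\begin{definition}\label{def:lang}
A \emph{language} is a pair $\langle\cD,\cG\rangle$ of sets of formulas, each closed under passing to formulas of the same shape. It is \emph{clausal} if both sets contain the atoms, $\cG$ is closed under conjunction, $\cD$ is closed under universal quantification, and $G\supset A\in\cD$ whenever $G\in\cG$. It is \emph{complete} if (\ref{eq:main}) holds for every sequent $\Gamma\longrightarrow G$ with $\Gamma\subseteq\cD$ and $G\in\cG$. Languages are ordered by componentwise inclusion.
\end{definition}

Horn clauses, hereditary Harrop formulas, disjunctive logic programs and the formulas of \cite{Nad98} all give clausal languages.

Our plan is to cut an offending formula down to a small pattern and then refute the patterns in one Kripke model. Fix propositional symbols $\tau$ and $\phi$, and let $\widehat D$ be the result of replacing them in $D$ by $\top$ and $\bot$. We say that $D$ \emph{yields} $E$ if there is a $D'$, with the shape of $D$ and the free variables of $E$, such that $\widehat{D'}\simeq E$.

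\begin{lemma}\label{lem:proj}
Suppose that $D^\circ$ contains the item on the left of a row below. Then, for some exponents of the indicated kind, $D$ yields the formula on the right for all atoms $A$ and $A'$ other than $\tau$ and $\phi$.
\begin{center}
\begin{tabular}{lll}
exposed atom & $\neg^k\forall x\,A$ & $k$ odd\\
exposed disjunction & $\neg^k\forall x\,(\neg^iA\lor\neg^jA')$ & $k$ odd\\
exposed existential & $\neg^k\forall x\,\exists y\,\neg^iA$ & $k$ odd\\
buried head & $\neg^lA$ & $l$ even and positive\\
fork & $\Phi(A,A')$ &\\
witness & $\Psi(A)$ &
\end{tabular}
\end{center}
Here $\Phi(A,A')$ is one of
\[\neg^{2f}(\neg^{2g}A\lor\neg^{2h}A'),\quad
\neg^{2f}(\neg^{2g+1}A\supset\neg^{2h}A'),\quad
\neg^{2f+1}(\neg^{2g+1}A\land\neg^{2h+1}A'),\]
and $\Psi(A)$ is $\neg^{2f}\exists y\,\neg^{2g}A$ or $\neg^{2f+1}\forall y\,\neg^{2g+1}A$. In the second and third rows, we may take $i$ or $j$ odd if the exposed formula contains a head, and $i$ and $j$ are even if it does not.
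\end{lemma}

\begin{proof}
Reduction depends only on shape. Any change of atoms and bound variables in $D^\circ$ is therefore induced by one in $D$, in which the discarded atoms may be taken to be $\tau$. So we may assume that $D$ is reduced.

Any subformula $B$ of $D$ other than $\bot$ can be made $\simeq\top$ by putting $\top$ for its atoms of even depth relative to $B$, and $\bot$ for the others. The opposite assignment makes it $\simeq\bot$. Both facts follow by a simultaneous induction on $B$, with $B_1\supset\bot$ handled by the opposite assignment in $B_1$.

Now select the item, together with a universal quantifier that exposes it in the first three rows. If the item is not an atom, select also one atom in each of its operands, choosing a head where there is one. Replace the selected atoms by $A$ and $A'$, and give the selected quantifiers the variables shown. Give all other quantifiers unused variables, so that they disappear under $\simeq$.

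Each unselected binary connective above a selected atom has one operand that contains no selected atom. Using $\tau$ and $\phi$, make this operand $\top$ if it is a conjunct or an antecedent, and $\bot$ if it is a disjunct or a consequent. The connective then disappears, except that an implication whose antecedent contains a selected atom becomes a negation. What remains is the selected material, with the depth of each part unchanged. This gives the formulas and the parities stated.
\end{proof}

The Kripke model $\cK$ has as nodes the finite binary strings $s=s_0\ldots s_{n-1}$, ordered by extension. The domain at a node of length $n$ is $\{0,\ldots,n+1\}$, and the constants $a$ and $b$ denote $0$ and $1$. At such a node we force
\[\begin{array}{llll}
p(m) & \mbox{if $m<n$ and $s_m=0$,} & q(m) & \mbox{if $m<n$ and $s_m=1$,}\\
r(m,m') & \mbox{if $m<n$ and $s_m\equiv m' \bmod 2$,}\quad & e(m,m') & \mbox{if $m'=m+1$,}\\
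u(m) & \mbox{if $m\neq n+1$ or $m$ is odd,} & v(m) & \mbox{if $m\neq n+1$ or $m$ is even.}
\end{array}\]
We also force $\tau$ everywhere, and we force no other atoms. These conditions persist along extensions.

\begin{lemma}\label{lem:kripke}
The following are forced at every node of $\cK$, for all $i$ and $j$:
\begin{enumerate}
\item[(a)] $\neg\forall x\,u(x)$, \ $\neg\forall x\,v(x)$, \ $\forall x\,\neg\neg u(x)$ \ and \ $\forall x\,\forall y\,(u(x)\lor v(y))$;
\item[(b)] $\neg\forall x\,(\neg^iA\lor\neg^jA')$ for $A,A'\in\{p(x),q(x)\}$, \ $\neg\forall x\,\exists y\,\neg^i r(x,y)$ \ and \ $\neg\forall x\,\exists y\,\neg^{2i}e(x,y)$;
\item[(c)] $\forall x\,\neg(A\land A')$ and $\forall x\,\neg\neg(A\lor A')$, where $A,A'$ are $p(x),q(x)$ or $r(x,a),r(x,b)$, and also $\forall x\,\neg\neg\exists y\,e(x,y)$;
\item[(d)] the universal closure of $\neg\neg A\supset A$, for atoms $A$ formed from $p$, $q$, $r$ or $e$.
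\end{enumerate}
\end{lemma}

\begin{proof}
At a node of length $n$, the predicates $u$ and $v$ can fail only at the newest element $n+1$. Exactly one of them fails there, according to the parity of $n$. This gives (a).

If $m<n$, then each of $p(m)$, $q(m)$ and $r(m,m')$ is either forced or refuted, as $s_m$ dictates. If $m\geq n$, then the node has extensions with either value of $s_m$, so none of these atoms is forced, however many negations precede it. The predicate $e$ is decided everywhere, and the successor of the newest element enters the domain only at the next node. Parts (c) and (d) follow. Moreover, at every node, the body of each universal formula negated in (b) fails for the newest element. This gives (b).
\end{proof}

Some of our counterexamples are intuitionistically provable, and for these we need a sharper form of soundness. Let $B^-$ result from $B$ by inserting $\neg\neg$ before every disjunction and existential formula of even depth.

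\begin{lemma}\label{lem:sound}
Let $S$ consist of the universal closures of $\neg\neg A\supset A$ for the predicate symbols in $\Delta$. If $\Delta\vdash\bot$, then $S,\Delta^-\iprove\bot$.
\end{lemma}

\begin{proof}
Define $B^+$ in the same way for odd depths, so that $(B\supset D)^-=B^+\supset D^-$ and $(B\supset D)^+=B^-\supset D^+$. We show by induction that $S,\Gamma^-\iprove H^+$ for each sequent $\Gamma\longrightarrow H$ in the derivation. Every rule translates into an intuitionistic rule, except for the left rules for $\lor$ and $\exists$. Their principal formulas are now doubly negated, so from their premises we obtain only $\neg\neg C$. But $C$ is basic, and it follows from $\neg\neg C$ and $S$.
\end{proof}

\begin{theorem}\label{thm:exact}
A clausal language $\langle\cD,\cG\rangle$ is complete if and only if $\cD$ is tame.
\end{theorem}

\begin{proof}
Let $\cD$ be tame, $\Gamma\subseteq\cD$ and $G\in\cG$. Everything that Definition~\ref{def:tame} prohibits and that appears in $(\neg G)^\circ$ appears also in $(G\supset A)^\circ$, and $G\supset A\in\cD$. Hence $\Gamma\cup\{\neg G\}$ is tame, and Theorem~\ref{thm:suff} applies.

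Suppose that $\cD$ is not tame. It suffices to find a finite unsatisfiable set $\Delta$ of closed formulas, each yielded by a member of $\cD$, such that $\Delta\nvdash\bot$. For let $\Gamma\subseteq\cD$ consist of $\tau$ and the corresponding formulas $D'$. Then $\Gamma\cprove\phi$, and $\phi\in\cG$. If $\neg\phi,\Gamma\vdash\phi$, then replacing $\tau$ and $\phi$ by $\top$ and $\bot$ gives $\Delta\vdash\bot$, by Lemmas~\ref{lem:basic}(b) and~\ref{lem:cong}. So the language is not complete.

The formulas yielded by members of $\cD$ are closed under universal quantification. They include $\neg(A\land A')$, which is yielded by $A\land A'\supset\phi$, and they include the formulas supplied by Lemma~\ref{lem:proj}. We choose $\Delta$ as follows, with the exponents of that lemma.
\begin{enumerate}
\item (T1) fails for a disjunction. If exactly one of $i$ and $j$ is odd, take the single formula $\neg^k\forall x\,(\neg^ip(x)\lor\neg^jp(x))$. If both are odd, take $\neg^k\forall x\,(\neg^ip(x)\lor\neg^jq(x))$ and $\forall x\,\neg(p(x)\land q(x))$.
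\item (T1) fails for an existential formula, so that $i$ is odd. Take $\neg^k\forall x\,\exists y\,\neg^ir(x,y)$ and $\forall x\,\neg(r(x,a)\land r(x,b))$.
\end{enumerate}
In the remaining cases we may assume (T1), so that $i$ and $j$ are even.
\begin{enumerate}
\setcounter{enumi}{2}
\item There is a fork and an exposed disjunction. Take $\neg^k\forall x\,(\neg^ip(x)\lor\neg^jq(x))$ and $\forall x\,\Phi(p(x),q(x))$.
\item There is a fork and an exposed existential formula. Take $\neg^k\forall x\,\exists y\,\neg^ir(x,y)$ and $\forall x\,\Phi(r(x,a),r(x,b))$.
\item There is a witness and an exposed existential formula. Take $\neg^k\forall x\,\exists y\,\neg^ie(x,y)$ and $\forall x\,\Psi(e(x,y))$.
\item There is a fork and an exposed atom. Take $\neg^k\forall x\,u(x)$, $\neg^k\forall x\,v(x)$ and $\forall x\,\forall y\,\Phi(u(x),v(y))$.
\item There is a buried head and an exposed atom. Take $\neg^k\forall x\,u(x)$ and $\forall x\,\neg^lu(x)$.
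\end{enumerate}
Classically, $\Phi(A,A')$ is equivalent to $A\lor A'$ and $\Psi(A)$ to $\exists y\,A$. Each of these sets is therefore unsatisfiable.

Intuitionistically, an odd number of negations amounts to one and a positive even number to two, and $A\lor A'$ implies $\Phi(A,A')$. In cases 6 and 7, then, $\cK$ forces $\Delta$ by Lemma~\ref{lem:kripke}(a), and $\bot$ is not even intuitionistically provable from $\Delta$.

In cases 1 to 5, the formula $\Phi(A,A')^-$ follows intuitionistically from $\neg\neg(A\lor A')$ and $\neg\neg A'\supset A'$, and $\Psi(A)^-$ follows from $\neg\neg\exists y\,A$. The translation leaves the other members of $\Delta$ unchanged. By Lemma~\ref{lem:kripke}(b)--(d), $\cK$ forces $S$ and $\Delta^-$. Hence $\Delta\nvdash\bot$ by Lemma~\ref{lem:sound}.
\end{proof}

\section{The maximal languages}\label{sec:max}

Solving the conditions for tameness produces five sets of formulas. Let $\cD_1$ consist of the formulas whose reduced forms have no exposed atom, disjunction or existential formula. Let $\cD_2,\ldots,\cD_5$ consist of those whose reduced forms satisfy (T1), have no fork, and obey the further restrictions in this table:
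\begin{center}
\begin{tabular}{l|cc}
 & no witness & no exposed existential\\ \hline
no buried head & $\cD_2$ & $\cD_3$\\
no exposed atom & $\cD_4$ & $\cD_5$
\end{tabular}
\end{center}
Put $\cG_i=\{G\sep G\supset A\in\cD_i\}$, which does not depend on the atom $A$, and put $\cL_i=\langle\cD_i,\cG_i\rangle$.

\begin{theorem}\label{thm:five}
The languages $\cL_1,\ldots,\cL_5$ are clausal, complete and pairwise incomparable. A clausal language is complete if and only if it is contained in one of them.
\end{theorem}

\begin{proof}
The definitions depend only on shape and admit the atoms. An outer universal quantifier creates none of the prohibited items, so $\cD_i$ is closed under $\forall$. Conjunction creates no exposed item, so $\cG_1$ is closed under it. For $i>1$, the reduced form of a member of $\cG_i$, placed at depth $1$, is headless, since otherwise $G\supset A$ would reduce to a fork. Conjunction of such formulas creates no fork either. Thus each $\cL_i$ is clausal. Each $\cD_i$ is tame, so $\cL_i$ and the languages within it are complete.

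Let $\langle\cD,\cG\rangle$ be clausal and complete. Then $\cD$ is tame by Theorem~\ref{thm:exact}. If it is not contained in $\cD_1$, then it has no fork by (T2), while (T3) selects a row of the table and (T4) a column. So $\cD\subseteq\cD_i$ for some $i$, and the closure condition on $G\supset A$ gives $\cG\subseteq\cG_i$.

Finally, $\cD_1$ is separated in both directions from the other four sets by $A\lor A'$ and $\neg\forall x\,(\neg\neg A\lor\neg\neg A')$. The rows of the table are separated by $\neg\neg A$ and $\neg\forall x\,A$, and the columns by $\exists x\,A$ and $\neg\forall x\,\exists y\,\neg\neg A$.
\end{proof}

We can now locate the restrictions that are expressible through inference rules, as in \cite{Nad00}. Consider a language that is defined by banning some left or right rules and that admits Horn clauses. It is clausal, so Theorem~\ref{thm:exact} applies. If $\forall$-R is banned, the language lies within $\cL_1$. Otherwise it has an exposed atom. Completeness then requires that $\supset$-R be banned, by (T3), that $\lor$-L be banned, by (T2), and that $\exists$-L or $\exists$-R be banned, by (T4). The language lies within $\cL_2$ or $\cL_3$ accordingly. All three inclusions are proper. For instance, $\neg\forall x\,\neg A$ belongs to $\cD_1$, the formula $\neg A\lor A'$ belongs to $\cD_2$ and $\cD_3$, and (\ref{eq:ex}) is a sequent of $\cL_3$. The languages $\cL_4$ and $\cL_5$ have no counterpart at this level.

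The language $\cL_1$ has a simple description. It consists of the formulas whose reduced forms are the $D$- and $G$-formulas of the grammar
\[\begin{array}{rcl}
D&::=&\top\sep\bot\sep A\sep G\supset D\sep D\land D\sep D\lor D\sep\exists x\,D\sep\forall x\,D\\
G&::=&\top\sep\bot\sep A\sep D\supset G\sep G\land G\sep G\lor G\sep\exists x\,G\sep\forall x\,W\\
W&::=&\top\sep\bot\sep D\supset W\sep W\land W\sep\forall x\,W.
\end{array}\]
Deleting the alternative $\forall x\,W$ from the rule for $G$ gives the language $\cN$ of \cite{Nad98}. It is suggested there that the restrictions defining $\cN$ are as liberal as possible. At the level of shapes they are not, and the following theorem says precisely how far they can be relaxed.

\begin{theorem}\label{thm:greatest}
Let $\cL$ be a language, not necessarily clausal, that contains $\cN$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\cL$ is complete.
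\item[(b)] For sequents of $\cL$, $\Gamma\cprove G$ implies $\neg G,\Gamma\iprove G$.
\item[(c)] $\cL$ is contained in $\cL_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:five} shows that (c) implies (a), and (a) clearly implies (b). Suppose that (c) fails for $\cL=\langle\cD,\cG\rangle$. Then some formula $B$, which is either a member of $\cD$ or the negation of a member of $\cG$, has an exposed atom, disjunction or existential formula in its reduced form. By Lemma~\ref{lem:proj}, there is a closed $B'$ of the same shape with $\widehat{B'}\simeq\neg^k\forall x\,E$, where $k$ is odd and $E$ is, respectively,
\[u(x),\qquad \neg^iA\lor\neg^jA'\qquad\mbox{or}\qquad\exists y\,\neg^ir(x,y).\]
In the second case, let $A$ be $p(x)$ or $q(x)$ according as $i$ is even or odd, and let $A'$ be $q(x)$ or $p(x)$ according as $j$ is even or odd.

By Lemma~\ref{lem:kripke}, $\cK$ forces $\neg\forall x\,E$, and hence $B'$. It also forces $\forall x\,\neg\neg E$, because $E[m]$ is forced at every node of length greater than $m$ whose domain contains $m$. Let $\Gamma=\{\tau,\neg\phi,\forall x\,\neg\neg E\}$. Since $E$ contains no $\forall$, these are $D$-formulas of $\cN$. The set $\Gamma\cup\{B'\}$ is classically unsatisfiable and is forced in $\cK$.

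If $B\in\cD$, the sequent $B',\Gamma\longrightarrow\phi$ therefore refutes (b). Otherwise $B'$ is $\neg G'$ for some $G'\in\cG$, and the sequent $\Gamma\longrightarrow G'$ refutes (b).
\end{proof}

\section{Conclusion}\label{sec:conc}

We have determined when restarting makes goal-directed search complete for classical logic in the presence of universal goals. For clausal languages the answer is tameness, and for extensions of the language of \cite{Nad98} it is containment in $\cL_1$.

The passage from formulas to shapes is what makes a decidable answer possible. To see this, let $H$ be a closed formula that contains neither $\forall$ nor $u$, and consider the classically provable sequent $\neg H,\forall x\,\neg\neg u(x)\longrightarrow\forall x\,u(x)$. If $H$ is valid, then Theorem~\ref{thm:suff} gives $\neg H\vdash H$, hence $\neg H\vdash\bot$, and (\ref{eq:main}) holds. If $H$ has a countermodel, form an infinite chain of worlds from it by adding at each world one more duplicate of a fixed element, and let $u$ fail only at the newest duplicate. This Kripke model shows that (\ref{eq:main}) fails. Validity is undecidable for such formulas $H$, so (\ref{eq:main}) is undecidable for individual sequents. Wiesnet \cite{Wie26} proves a comparable limitation for the refined $A$-translation.

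Some questions remain. We have not classified the languages that are neither clausal nor extensions of $\cN$. These include the ones that ban $\forall$-L or $\supset$-L, for which \cite{Nad00} should be consulted, and tameness is not necessary for them. Our completeness argument is semantic, and it would be useful to have a proof transformation together with bounds on the size of the uniform proofs that it produces.

\begin{thebibliography}{99}
\bibitem{Gab85} D.~M. Gabbay. N-Prolog: an extension of Prolog with hypothetical implication II. \emph{Journal of Logic Programming}, 2:251--283, 1985.
\bibitem{Har97} J.~Harland. On goal-directed provability in classical logic. \emph{Computer Languages}, 23:161--178, 1997.
\bibitem{Ish00} H.~Ishihara. A note on the G\"odel--Gentzen translation. \emph{Mathematical Logic Quarterly}, 46:135--137, 2000.
\bibitem{Kur51} S.~Kuroda. Intuitionistische Untersuchungen der formalistischen Logik. \emph{Nagoya Mathematical Journal}, 2:35--47, 1951.
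\bibitem{Lei85} D.~Leivant. Syntactic translations and provably recursive functions. \emph{Journal of Symbolic Logic}, 50:682--688, 1985.
\bibitem{MNPS91} D.~Miller, G.~Nadathur, F.~Pfenning and A.~Scedrov. Uniform proofs as a foundation for logic programming. \emph{Annals of Pure and Applied Logic}, 51:125--157, 1991.
\bibitem{Nad98} G.~Nadathur. Uniform provability in classical logic. \emph{Journal of Logic and Computation}, 8:209--229, 1998. arXiv:cs/9809014.
\bibitem{Nad00} G.~Nadathur. Correspondences between classical, intuitionistic and uniform provability. \emph{Theoretical Computer Science}, 232:273--298, 2000. arXiv:cs/9809015.
\bibitem{NL95} G.~Nadathur and D.~W. Loveland. Uniform proofs and disjunctive logic programming. In \emph{Tenth IEEE Symposium on Logic in Computer Science}, 1995.
\bibitem{Neg16} S.~Negri. Glivenko sequent classes in the light of structural proof theory. \emph{Archive for Mathematical Logic}, 55:461--473, 2016.
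\bibitem{Ore68} V.~P. Orevkov. On Glivenko sequent classes. \emph{Trudy Matematicheskogo Instituta imeni V.~A. Steklova}, 98, 1968.
\bibitem{RPW00} E.~Ritter, D.~Pym and L.~Wallen. On the intuitionistic force of classical search. \emph{Theoretical Computer Science}, 232:299--333, 2000.
\bibitem{Smu68} R.~M. Smullyan. \emph{First-Order Logic}. Springer, 1968.
\bibitem{TvD88} A.~S. Troelstra and D.~van Dalen. \emph{Constructivism in Mathematics}, volume~I. North-Holland, 1988.
\bibitem{vEK76} M.~H. van Emden and R.~A. Kowalski. The semantics of predicate logic as a programming language. \emph{Journal of the ACM}, 23:733--742, 1976.
\bibitem{Wie26} F.~Wiesnet. On the limits of recursive characterizations in the refined $A$-translation. arXiv:2605.20452, 2026.
\end{thebibliography}

\end{document}
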